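\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Gradient estimates for minimizers]{Global gradient estimates for minimizers of functionals with measurable dependence on the solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global Calder\'on--Zygmund estimates are proved for minimizers of
$$
\int_\Omega\Big(f(x,u,Du)-\big\langle|F|^{p-2}F,Du\big\rangle\Big)\,dx
$$
when $f$ is uniformly convex with $p$-growth in the gradient, small-BMO in $x$, and merely measurable in $u$. The minimizer need not be bounded. On Reifenberg flat or convex domains in $\mr^n$, $F\in L^q$ implies $Du\in L^q$ for $p<q\le p+2$ and for $p<q<np/(n-2)$, whatever the ellipticity ratio.

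On arbitrary Lipschitz domains the same holds with the exponents $p+1$ and $np/(n-1)$. For $p=2$ and for $p>n-1$ the resulting threshold is optimal already for the $p$-Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

The properties of a medium often change abruptly when its state variable crosses a critical value. Its energy is then a discontinuous function of the unknown, and the interface where the discontinuity occurs is not known in advance. Such an energy has no Euler--Lagrange equation in the usual sense, and its coefficients cannot be frozen. It is therefore natural to ask how much of the \textit{regularity theory} for the gradient survives when nothing at all is assumed about the dependence on the solution.

The nonlinear Calder\'on--Zygmund theory goes back to Iwaniec \cite{I} and to Caffarelli and Peral \cite{CP}. For equations
$$
\mathrm{div\,}\mathbf{a}(x,u,Du)=\mathrm{div\,}(|F|^{p-2}F),
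$$
Nguyen and Phan \cite{NP} proved interior estimates when $\mathbf a$ is Lipschitz continuous in $u$. Byun, Palagachev and Shin \cite{BPS} obtained global estimates on Reifenberg flat domains for \textit{bounded} solutions, with $\mathbf a$ \textit{H\"older continuous} in $u$. They also showed that continuity suffices, and that boundedness is automatic, if $p\ge n$. See also \cite{H} for continuous dependence on $u$. In these works the solution is shown to oscillate little on the relevant balls, and is then replaced by a constant in the nonlinearity. The motivation given in \cite{BPS} is the study of discontinuous functionals over non-smooth domains. Functionals that are discontinuous in $u$, however, are beyond the reach of this method.

\medskip

The subject of this paper is the variational problem
\begin{equation}\label{P}
\int_\Omega\big(f(x,u,Du)+b(x,u,Du)\big)\,dx\longrightarrow\min,\qquad u\in W^{1,p}_0(\Omega),
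\end{equation}
where $\Omega\subset\mr^n$ is a bounded domain, $n\ge2$, $p>1$ and $u$ is scalar. The model for the lower order term is $b=-\langle|F|^{p-2}F,Du\rangle$. Our aim is to prove that $F\in L^q$ implies $Du\in L^q$ when $f$ is \textit{only measurable} in $u$, and with \textit{no bound} on $u$.

Gradient regularity for \eqref{P} has been studied under continuity assumptions on $f$ with respect to $u$; see \cite{GG2,KM}. Without them, the available result is that of Giaquinta and Giusti \cite{GG1}. It gives the implication for $q<p+\varepsilon$, where $\varepsilon$ tends to zero as the ellipticity ratio grows. For integrands measurable in $x$ nothing better is true \cite{M}. Even a single jump in $u$, as in
\begin{equation}\label{two}
\int_{\{u>0\}}\langle A_+Du,Du\rangle\,dx+\int_{\{u\le0\}}\langle A_-Du,Du\rangle\,dx,
\end{equation}
leads to a difficult anisotropic two-phase problem. Caffarelli, De Silva and Savin \cite{CDS} proved Lipschitz continuity for problems of this type in the plane. Singular solutions of related Bellman equations were recently found by Fern\'andez-Real \cite{FR}.

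We show that measurability in $u$ is much less harmful than measurability in $x$. In the interior, and up to a Reifenberg flat or convex boundary, the gradient gains \textit{two full units of integrability}, in every dimension and for every ellipticity ratio. In low dimensions it gains more. For instance, local minimizers of \eqref{two} always belong to $W^{1,4+\varepsilon}_{\rm loc}$, and to $W^{1,q}_{\rm loc}$ for all $q<6$ when $n=3$. On a Lipschitz domain the gain is one unit. For $p=2$ and $n\ge3$ this gives $q<3+\varepsilon$, the sharp range found by Jerison and Kenig \cite{JK} for the Laplacian. In that setting, therefore, an arbitrary dependence on $u$ costs nothing.

We do not compare $u$ with the solution of a simpler problem. We compare it with \textit{its own translates}. Translating $u$ by a random vector of size $t$, with a cut-off, raises the expected energy by $O(t^2)$. The quantiles of the resulting random function are admissible competitors. Their gradients are averages of $Du$ over pieces of a \textit{single level set} of $u$, on which the integrand does not change. Hence Jensen's inequality applies, and minimality forces $Du$ to be nearly constant along the level sets. A second competitor, which pulls crowded level sets apart, bounds that constant.

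Several ingredients have a history. Cut-off translations were combined with the operations $\max$ and $\min$ by Savin and Valdinoci \cite{SV} and by Cinti, Serra and Valdinoci \cite{CSV}. Inward translations in Lipschitz domains were used by Savar\'e \cite{Sa}. The passage from functions to distribution functions is the convex lifting of \cite{ABD,PCBC,BF}. Our estimate along level sets is a finite-scale relative of the inequality of Sternberg and Zumbrun \cite{SZ}, from which higher integrability for stable solutions of semilinear equations was derived in \cite{CFRS}. The final covering argument follows \cite{CP,Sh,AM}.

Two limitations should be stated. The proof uses minimality, so it does not cover the non-variational equations of \cite{BPS}. Also, we claim optimality only for Lipschitz domains, in the cases listed in Section~\ref{Sec6}. The best interior exponent is not determined here.

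Section~\ref{Sec2} contains the hypotheses and the main result, Theorem~\ref{Thm1}. In Section~\ref{Sec3} we normalize the problem and collect the classical estimates that are needed. The competitors are constructed in Section~\ref{Sec4}, and Theorem~\ref{Thm1} is proved in Section~\ref{Sec5}. In Section~\ref{Sec6} we obtain all exponents when $f$ is continuous in $u$ and $p\ge n-2$, and we discuss optimality.

\section{Hypotheses and main results}\label{Sec2}

We write $B_r(x)$ for an open ball, $B_r=B_r(0)$, and $2D$, $4D$ for the concentric dilates of a ball $D$. Integral averages are denoted by $\fint$, and $p'=p/(p-1)$. Functions in $W^{1,p}_0(\Omega)$, as well as $F$, are extended by zero. We often use the following fact: if $v$ is a Sobolev function and $Z\subset\mr$ is a null set, then
\begin{equation}\label{null}
Dv=0\quad\text{a.e. on }\{v\in Z\}.
\end{equation}
In particular, the chain rule $D(S(v))=S'(v)Dv$ holds for Lipschitz $S$.

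\begin{definition}
Let $0<\delta\le\frac12$. The domain $\Omega$ is $(\delta,R)$-outer flat if for every $x_0\in\partial\Omega$ and $r\in(0,R]$ there is a unit vector $\nu$ with
$$
\Omega\cap B_r(x_0)\subset\{x:\langle x-x_0,\nu\rangle>-\delta r\}.
$$
It is $(L,R)$-Lipschitz if in every ball $B_R(x_0)$, $x_0\in\partial\Omega$, it coincides, in suitable coordinates, with the epigraph of an $L$-Lipschitz function.
\end{definition}

Outer flatness keeps only one of the two inclusions that define Reifenberg flatness. It holds for Reifenberg flat domains and for all convex domains; compare \cite{JLW}.

The functions $f,b\colon\mr^n\times\mr\times\mr^n\to\mr$ are Borel measurable and subject to the following conditions.

\medskip

$\bullet$ \textit{Uniform convexity:} $f(x,z,\cdot)$ is non-negative and of class $C^1$, $f(x,z,0)=0$, and for some $\gamma>0$
\begin{equation}\label{conv}
\gamma H(\xi,\eta)\le f(x,z,\xi)-f(x,z,\eta)-\langle D_\xi f(x,z,\eta),\xi-\eta\rangle\le\gamma^{-1}H(\xi,\eta),
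\end{equation}
where $H(\xi,\eta)=(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2$. It follows that $\gamma|\xi|^p\le f\le\gamma^{-1}|\xi|^p$ and $|D_\xi f|\le C|\xi|^{p-1}$.

\medskip

$\bullet$ \textit{Lower order term:} For some $F\in L^p(\Omega,\mr^n)$,
\begin{equation}\label{low}
|b(x,z,\xi)|\le|F(x)|^{p-1}|\xi|+|F(x)|^p.
\end{equation}

\medskip

$\bullet$ \textit{$(\delta,R)$-vanishing property:} For every ball $B$ of radius at most $R$,
\begin{equation}\label{bmo}
\fint_B\Theta_B\,dx\le\delta,\qquad
\Theta_B(x):=\sup_{z\in\mr,\ \xi\ne0}\frac{|f(x,z,\xi)-\overline f_B(z,\xi)|}{|\xi|^p},
\end{equation}
where $\overline f_B(z,\xi)=\fint_Bf(y,z,\xi)\,dy$.

\medskip

Condition \eqref{conv} holds whenever $\mathbf a=D_\xi f$ satisfies the ellipticity condition of \cite{BPS}. The basic example is $f=\langle A(x,z)\xi,\xi\rangle^{p/2}$, where $A$ is symmetric, bounded and uniformly positive definite. In \eqref{bmo} the supremum over $z$ stands inside the integral. Otherwise, in the absence of continuity in $z$, the condition would not see the values of $f$ on the graph of $u$. Condition \eqref{low} also admits bounded potentials, such as Bernoulli terms. If $f$ does not depend on $x$ and $b$ is the model term, minimizers exist by the semicontinuity theorem of \cite{DBD}.

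Here is the main result. As usual, $np/(n-2)$ means $\infty$ when $n=2$.

\begin{theorem}\label{Thm1}
Suppose \eqref{conv} and \eqref{low}, and let $u\in W^{1,p}_0(\Omega)$ be a minimizer of \eqref{P}. There is $\varepsilon_0>0$, depending only on $n,p,\gamma$, and on $L$ in case {\rm(ii)}, such that $F\in L^q$ implies
\begin{equation}\label{CZ}
\int_\Omega|Du|^q\,dx\le C\int_\Omega|F|^q\,dx
\end{equation}
provided that $f$ is $(\delta,R)$-vanishing and one of the following holds:
\begin{itemize}
\item[(i)] $\Omega$ is $(\delta,R)$-outer flat and $p<q<\max\big\{p+2+\varepsilon_0,\frac{np}{n-2}\big\}$;
\item[(ii)] $\Omega$ is $(L,R)$-Lipschitz and $p<q<\max\big\{p+1+\varepsilon_0,\frac{np}{n-1}\big\}$.
\end{itemize}
Here $\delta>0$ depends only on $n,p,q,\gamma$, and on $L$ in case {\rm(ii)}. The constant $C$ depends in addition on $R$ and $|\Omega|$.
\end{theorem}

The proof also gives an interior estimate.

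\begin{corollary}\label{Cor1}
Let $f=f(z,\xi)$ satisfy \eqref{conv}, and let $u\in W^{1,p}(B_{8r})$ minimize $\int_{B_{8r}}f(u,Du)\,dx$ for its own boundary values. Then, for $q$ as in {\rm(i)},
$$
\Big(\fint_{B_r}|Du|^q\,dx\Big)^{1/q}\le C(n,p,q,\gamma)\Big(\fint_{B_{8r}}|Du|^p\,dx\Big)^{1/p}.
$$
\end{corollary}

\section{Scaling and normalized sequences}\label{Sec3}

Given $x_0\in\mr^n$ and $r,\lambda>0$, put
$$
\widetilde u(x)=\frac{u(x_0+rx)}{\lambda r},\quad
\widetilde f(x,z,\xi)=\frac{f(x_0+rx,\lambda rz,\lambda\xi)}{\lambda^p},\quad
\widetilde F(x)=\frac{F(x_0+rx)}{\lambda},
$$
and transform $b$ like $f$. Then $\widetilde u$ minimizes the new functional on $(\Omega-x_0)/r$, and all hypotheses are preserved, with $R/r$ in place of $R$. No constant depends on $\lambda r$, because nothing is assumed about $z$. Rotations and the change $u\mapsto-u$ also preserve the hypotheses.

By Young's inequality, a minimizer satisfies
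\begin{equation}\label{Q}
\int_{\{u\ne v\}}|Du|^p\,dx\le C\int_{\{u\ne v\}}\big(|Dv|^p+|F|^p\big)\,dx\qquad\text{for all }v\in W^{1,p}_0(\Omega).
\end{equation}
For both classes of domains there is $c_0>0$, depending only on $n$, or on $n$ and $L$, such that
\begin{equation}\label{dens}
|B_r(x)\setminus\Omega|\ge c_0|B_r|\qquad\text{for }x\notin\Omega,\ r\le R.
\end{equation}
We recall two classical consequences of \eqref{Q} and \eqref{dens}; see \cite[Chapters 6 and 7]{G}.

\medskip

$\bullet$ \textit{Caccioppoli inequality:} Let $w=(u-z)_+$ with $z\ge0$, or $w=(z-u)_+$ with $z\le0$. For $r<r'$,
\begin{equation}\label{Cac}
\int_{B_r(x)}|Dw|^p\le\frac C{(r'-r)^p}\int_{B_{r'}(x)}w^p+C\int_{B_{r'}(x)}|F|^p.
\end{equation}
If $B_{r'}(x)\subset\Omega$, this holds for all $z\in\mr$.

\medskip

$\bullet$ \textit{Higher integrability:} There is $p_0=p_0(n,p,\gamma,c_0)>p$ such that, for $p<p_1\le p_0$ and $2r\le R$,
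\begin{equation}\label{Mey}
\Big(\fint_{B_r(x)}|Du|^{p_1}\Big)^{\frac1{p_1}}\le C\Big(\fint_{B_{2r}(x)}|Du|^p\Big)^{\frac1p}+C\Big(\fint_{B_{2r}(x)}|F|^{p_1}\Big)^{\frac1{p_1}}.
\end{equation}

\medskip

Fix $p_1\in(p,p_0]$. A \textit{normalized sequence} is a sequence of minimizers $u_k$, with data $f_k,b_k,F_k,\Omega_k$ and a fixed $\gamma$, such that $f_k$ is $(\delta_k,16)$-vanishing and
$$
\delta_k\to0,\qquad\fint_{B_8}|Du_k|^p\,dx\le1,\qquad\fint_{B_8}|F_k|^{p_1}dx\to0.
$$
We consider three kinds. The sequence is \textit{interior} if $B_8\subset\Omega_k$, \textit{flat} if $\Omega_k$ is $(\delta_k,16)$-outer flat, and \textit{Lipschitz} if $\Omega_k$ is $(L,16)$-Lipschitz. For interior sequences we use only minimality under variations supported in $B_8$.

Suppose that $B_{8r}(x_k)\subset B_8$ and $\fint_{B_{8r}(x_k)}|Du_k|^p\le\lambda^p$, with $r$ and $\lambda$ independent of $k$. Then the above scaling gives a normalized sequence of the same kind, and an interior one if $B_{8r}(x_k)\subset\Omega_k$. Since the centers $x_k$ are arbitrary, asymptotic estimates for normalized sequences hold uniformly with respect to the center.

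We usually drop the index $k$, and $o(1)$ refers to $k\to\infty$ with all other parameters fixed. The function $g=\overline f_{B_8}$ satisfies \eqref{conv}, and we set
$$
E(v)=\int_{B_3}g(v,Dv)\,dx.
$$
A \textit{competitor} is a function $v\in W^{1,p}_0(\Omega)$ equal to $u$ outside $B_3$. For each competitor, minimality gives
\begin{equation}\label{almost}
E(u)\le E(v)+\int_{B_3}\Big(\Theta_{B_8}\big(|Du|^p+|Dv|^p\big)+|F|^{p-1}\big(|Du|+|Dv|\big)+2|F|^p\Big)dx.
\end{equation}
The function $\Theta_{B_8}$ is uniformly bounded and tends to zero in $L^1(B_8)$. By \eqref{Mey}, $Du$ is bounded in $L^{p_1}(B_4)$. So the last integral is $o(1)$ whenever $Dv$ is bounded in $L^{p_2}(B_3)$ for some $p_2>p$.

\begin{lemma}\label{LemDG}
There are $\kappa\in(0,1)$ and $C_0$, depending only on $n,p,\gamma,c_0$, such that every normalized sequence satisfies
\begin{equation}\label{Mor}
\limsup_{k\to\infty}\,\sup_{x\in B_3}\Big(\fint_{B_r(x)}|Du_k|^p\Big)^{1/p}\le C_0r^{-\kappa},\qquad0<r\le1.
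\end{equation}
If $0\in\partial\Omega_k$ for all $k$, then also $|B_3\cap\{|u_k|>C_0\}|\to0$.
\end{lemma}

\begin{proof}
It suffices to argue along subsequences. If $B_7\subset\Omega_k$ for all $k$, subtract from $u_k$ its average and put $\Gamma=\varnothing$. Otherwise we may assume that the sets $\overline B_7\setminus\Omega_k$ are non-empty and converge in the Hausdorff sense to a set $\Gamma$. In both cases $u_k$ is bounded in $W^{1,p}(B_8)$, by the Poincar\'e inequality and \eqref{dens}. So we may assume that $u_k\to u_\infty$ in $L^p(B_8)$.

The limit satisfies \eqref{Cac} with $F=0$ on balls in $B_7$, and the sign restriction on $z$ is not needed on balls that avoid $\Gamma$. It vanishes on a fraction $c_0$ of each small ball centered on $\Gamma$. De Giorgi's interior and boundary estimates \cite[Chapter 7]{G} give $\|u_\infty\|_{C^{0,\alpha}(B_6)}\le C$ for some $\alpha\in(0,1)$, and $u_\infty=0$ on $\Gamma\cap B_6$. This proves the last assertion.

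Now apply \eqref{Cac} to $u_k$ on $B_{2r}(x)$, with $z=u_\infty(x)$ if $B_{2r}(x)\subset\Omega_k$ and with $z=0$ otherwise. In the second case $\operatorname{dist}(x,\Gamma)\le2r+o(1)$. We obtain \eqref{Mor} with $\kappa=1-\alpha$.
\end{proof}

\section{Comparison with translates and with planar solutions}\label{Sec4}

Our goal is the tail estimate
\begin{equation}\label{T}
\limsup_{k\to\infty}\int_{B_1\cap\{|Du_k|>\lambda\}}|Du_k|^p\,dx\le C\lambda^{p-q}\qquad\text{for all }\lambda>0.
\end{equation}
The central result of this section is the following.

\begin{lemma}\label{MainLem}
Let $\beta=2$ for interior sequences and $\beta=1$ for Lipschitz sequences. If such a sequence satisfies \eqref{Mor} for some $\kappa>0$ and $C_0>0$, then \eqref{T} holds for
$$
p<q<p+\beta/\kappa,
$$
with $C$ depending only on $n,p,q,\gamma,\kappa,C_0$, and on $L$ when $\beta=1$.
\end{lemma}

The competitors will be produced by the next lemma. It is a form of the coarea formula behind the convex lifting of \cite{ABD,PCBC,BF}. We prove it because no continuity in $z$ is available.

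\begin{lemma}\label{LemQ}
Let $B$ be a ball and $\chi\colon B\times\mr\to[0,1]$ a Borel function. Assume that each $\chi(x,\cdot)$ is the distribution function of a probability measure $\mu_x$, and that $\int_B\int|z|^p\,d\mu_x\,dx<\infty$. Let $m(x,z)\in[0,\infty]$ be the upper symmetric derivative of $\chi(x,\cdot)$ at $z$. Suppose that $A:=-D_x\chi$ belongs to $L^1(B\times\mr)$ and vanishes a.e. on $\{m=0\}$. Put $\bar\xi=A/m$ on $\{0<m<\infty\}$ and $\bar\xi=0$ elsewhere, and suppose that $m|\bar\xi|^p\in L^1(B\times\mr)$.

Then for a.e. $s\in(0,1)$ the quantile $Q_s(x)=\inf\{z:\chi(x,z)\ge s\}$ belongs to $W^{1,p}(B)$. Moreover, for every Borel function $G\ge0$ with $G(z,0)=0$,
\begin{equation}\label{coarea}
\int_0^1G\big(Q_s(x),DQ_s(x)\big)\,ds=\int_\mr G\big(z,\bar\xi(x,z)\big)\,m(x,z)\,dz\quad\text{for a.e. }x.
\end{equation}
\end{lemma}

\begin{proof}
The map $s\mapsto Q_s(x)$ pushes Lebesgue measure forward to $\mu_x$. The absolutely continuous part of $\mu_x$ is $m\,dz$. Its singular part is concentrated on $\{m=\infty\}$, where $\bar\xi=0$. So it suffices to show that $DQ_s=\bar\xi(\cdot,Q_s)$ for a.e. $s$.

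Let $P$ be a polynomial with $P(0)=0$. Since $Q_s\le z$ if and only if $s\le\chi(x,z)$,
$$
\int_0^1P'(s)Q_s(x)\,ds=\int_\mr\big(P(1)\one_{\{z\ge0\}}-P(\chi(x,z))\big)\,dz.
$$
The distributional gradient of the right-hand side is
$$
\int_\mr P'(\chi)A\,dz=\int_\mr P'(\chi)\,\bar\xi\,d\mu_x=\int_0^1P'(s)\,\bar\xi(x,Q_s(x))\,ds.
$$
In the last step we used that $\chi(x,Q_s(x))=s$ unless $Q_s(x)$ is an atom of $\mu_x$, and that $\bar\xi=0$ at atoms. Test this identity against a countable dense family of functions in $C^1_0(B)$. As $P'$ is arbitrary, the claim follows.
\end{proof}

We also need an isoperimetric estimate. Put $\psi(s)=s(1-s)$. For a ball $D$ of radius $r$, let $\chi_D$ be the distribution function of $u$ under the measure $dy/|D|$ on $D$, and let $m_D=\chi_D'$. By \eqref{null}, the image under $u$ of the measure $|Du|^pdy/|D|$ on $D$ has a density, which we call $e_D$. For every interval $Z$, the relative isoperimetric inequality, the coarea formula and H\"older's inequality give
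$$
\frac cr\int_Z\psi(\chi_D)\,dz\le\fint_D|Du|\one_{\{u\in Z\}}\,dy\le\Big(\int_Ze_D\,dz\Big)^{1/p}\Big(\fint_D\one_{\{u\in Z\}}\,dy\Big)^{1/p'}.
$$
Dividing by $|Z|$ and shrinking $Z$, we get
\begin{equation}\label{iso}
\big(\psi(\chi_D)/r\big)^p\le C\,e_D\,m_D^{p-1}\qquad\text{a.e. on }\mr.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{MainLem}]
Fix $\varepsilon>0$ such that $(q-p)\big(\kappa+(1+p')\varepsilon\big)\le\beta$. Let $t>0$ be small in terms of the data, and put
$$
a=t^\varepsilon,\qquad\Lambda=2C_0t^{-\kappa}.
$$
For large $k$ we have $\fint_{B_t(x)}|Du|^p\le\Lambda^p$ for all $x\in B_3$.

\medskip

\textbf{Step 1: Translates.} Let $\tau=0$ in the interior case. In the Lipschitz case, after a rotation, $\Omega\cap B_8$ is empty, is all of $B_8$, or is an $L$-Lipschitz epigraph in the direction $e_n$. There we let $\tau=-(L+1)e_n$. Fix a smooth function $\zeta\ge0$ with $\zeta=1$ on $B_2$ and $\{\zeta>0\}=B_3$. For $\omega\in B_1$ define
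$$
\Phi_\omega(x)=x+t\zeta(x)(\omega+\tau),\qquad u_\omega=u\circ\Phi_\omega.
$$
For small $t$, $\Phi_\omega$ is a diffeomorphism equal to the identity outside $B_3$. By the choice of $\tau$, it maps $B_3\setminus\Omega$ into itself. Thus $u_\omega=0$ on $B_3\setminus\Omega$.

Change variables $y=\Phi_\omega(x)$ in $E(u_\omega)$. The first argument of $g$ becomes $u(y)$, which does not depend on $t$ or $\omega$. Since $D\zeta(x)=D\zeta(y)+O(t)$, condition \eqref{conv} yields
$$
E(u_\omega)=E(u)+t\langle V,\omega+\tau\rangle+O(t^2),
$$
where $V=\int_{B_3}\big(\langle D_\xi g(u,Du),D\zeta\rangle Du-g(u,Du)D\zeta\big)\,dy$ is bounded. The mean of $\omega$ is zero, so
\begin{equation}\label{cost}
\fint_{B_1}E(u_\omega)\,d\omega\le E(u)+Ct^\beta.
\end{equation}

For $x\in B_3$, regard $u_\omega(x)$ as a random variable, with $\omega$ uniform in $B_1$. Let $\chi(x,\cdot)$ be its distribution function. By \eqref{null}, the images of the measures
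$$
Du_\omega(x)\,\frac{d\omega}{|B_1|}\qquad\text{and}\qquad g\big(u_\omega(x),Du_\omega(x)\big)\,\frac{d\omega}{|B_1|}
$$
under $\omega\mapsto u_\omega(x)$ have densities $A(x,z)$ and $e(x,z)$. For $\varphi\in C_0^\infty(\mr)$,
$$
D_x\int\varphi\chi\,dz=D_x\fint_{B_1}\int_{u_\omega(x)}^\infty\varphi\,dz\,d\omega=-\int\varphi A\,dz,
$$
so $A=-D_x\chi$. In the notation of Lemma~\ref{LemQ}, $\bar\xi(x,u_\omega(x))$ is the conditional expectation of $Du_\omega(x)$ given $u_\omega(x)$. Put $e_0=m\,g(z,\bar\xi)$. Apply \eqref{conv} with $\xi=Du_\omega$ and $\eta=\bar\xi(x,u_\omega)$. The linear term has conditional expectation zero. Hence $e_0\le e$, and
\begin{equation}\label{Jen}
\gamma\fint_{B_1}H\big(Du_\omega(x),\bar\xi(x,u_\omega(x))\big)\,d\omega\le\int_\mr(e-e_0)\,dz.
\end{equation}

For $x\in B_2$, the point $y=\Phi_\omega(x)$ is uniformly distributed in $B(x):=B_t(x+t\tau)$, and $Du_\omega(x)=Du(y)$. So $\chi(x,\cdot)=\chi_{B(x)}$, which is $C/t$-Lipschitz in $x$, and $e(x,\cdot)$ is comparable to $e_{B(x)}$. Together with \eqref{iso}, this gives
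\begin{equation}\label{three}
|A|\le\frac Ct,\qquad\Big(\frac{\psi(\chi)}t\Big)^p\le C\,e\,m^{p-1},\qquad\int_\mr e\,dz\le C\Lambda^p\qquad\text{for }x\in B_2.
\end{equation}

\medskip

\textbf{Step 2: Competitors.} Let $h(x,z)\ge0$ be Lipschitz, non-decreasing in $z$, and zero for $x\notin B_2$. Assume that
$$
\sigma(x):=\sup_z\big(h+t|D_xh|\big)\le\tfrac12.
$$
Put $\chi_h=\chi+h\psi(\chi)$ and $\theta=1+h\psi'(\chi)\in[\frac12,1+\sigma]$. Then $\chi_h(x,\cdot)$ is again a distribution function. Since $\chi\le\chi_h\le\frac32\chi$, its $p$-th moment is controlled by that of $\chi(x,\cdot)$. Almost everywhere, the quantities associated with $\chi_h$ are
$$
m_h=\theta m+\psi(\chi)\,\partial_zh,\qquad A_h=\theta A-\psi(\chi)D_xh.
$$
On $\{m=0\}$ we have $A=0$, and also $\psi(\chi)=0$ if $x\in B_2$, by \eqref{three}. So $m_h=0$ and $A_h=0$ there. Define $e_h=0$ on this set, and $e_h=m_h\,g(z,A_h/m_h)$ elsewhere.

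The function $m\mapsto m\,g(z,A/m)$ is non-increasing, because $g(z,\cdot)$ is convex and vanishes at the origin. Therefore
$$
e_h\le\theta m\,g(z,\bar\xi-\eta),\qquad\eta:=\frac{\psi(\chi)D_xh}{\theta m}.
$$
We have $m|\bar\xi|^p\le Ce$, and $m|\eta|^p\le C\sigma^pe$ by \eqref{three}. As $|D_\xi g|\le C|\xi|^{p-1}$, it follows that
\begin{equation}\label{eh}
e_h\le e_0+C\sigma e\le(1+C\sigma)\,e.
\end{equation}

Thus Lemma~\ref{LemQ} applies to $\chi_h$ on $B_3$. We check that almost every quantile $Q_s$, extended by $u$ outside $B_3$, is a competitor. Let $d(x)=3-|x|$. Since $h=0$ outside $B_2$, Hardy's inequality gives
$$
\int_0^1\int_{B_3\setminus B_2}\frac{|Q_s-u|^p}{d^p}\,dx\,ds=\fint_{B_1}\int_{B_3\setminus B_2}\frac{|u_\omega-u|^p}{d^p}\,dx\,d\omega<\infty.
$$
So $Q_s-u\in W^{1,p}_0(B_3)$ for a.e. $s$, which settles the interior case. For $x\in B_3\setminus\Omega$ we have $\chi_h=\chi=\one_{\{z\ge0\}}$, hence $Q_s(x)=0$. In the Lipschitz case this implies $Q_s\in W^{1,p}_0(\Omega)$.

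Take $v=Q_s$ in \eqref{almost} and integrate in $s$. By \eqref{coarea} and \eqref{eh},
$$
\int_0^1|DQ_s(x)|^p\,ds\le C\fint_{B_1}|Du_\omega(x)|^p\,d\omega,
$$
and the right-hand side is bounded in $L^{p_1/p}(B_3)$. So the error is $o(1)$, uniformly in $h$, and $E(u)\le\iint e_h+o(1)$. The left-hand side of \eqref{cost} equals $\iint e$. We arrive at the basic inequality
\begin{equation}\label{key}
\int_{B_3}\int_\mr(e-e_h)\,dz\,dx\le Ct^\beta+o(1).
\end{equation}

\medskip

\textbf{Step 3: Extreme levels.} Let $\{y_j\}$ be a maximal $t/8$-separated subset of $B_1$, and put
$$
D_j=B_{t/8}(y_j),\qquad X_j=B_{t/2}(y_j-t\tau).
$$
The balls $D_j$ cover $B_1$. The families $\{4D_j\}$ and $\{2X_j\}$ have bounded overlap and lie in $B_2$. Moreover $4D_j\subset B(x)$ for $x\in X_j$. Write $m_j=m_{4D_j}$ and $e_j=e_{4D_j}$. Then
\begin{equation}\label{incl}
m(x,z)\ge c\,m_j(z),\qquad e(x,z)\ge c\,e_j(z)\qquad\text{for }x\in X_j.
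\end{equation}
Let $J_j=(z_j^-,z_j^+)$, where
\begin{align*}
z_j^-&=\sup\big\{z:|4D_j\cap\{u<z\}|<a|4D_j|\big\},\\
z_j^+&=\inf\big\{z:|4D_j\cap\{u>z\}|<a|4D_j|\big\}.
\end{align*}
For $z\in J_j$ and $x\in X_j$, both $\psi(\chi_{4D_j}(z))$ and $\psi(\chi(x,z))$ are at least $ca$.

Let $w$ be $(u-z_j^+)_+$ or $(z_j^--u)_+$. If $2D_j\not\subset\Omega$, then $u$ vanishes on a fixed fraction of $4D_j$ by \eqref{dens}, so $z_j^-\le0\le z_j^+$ for small $a$. Hence \eqref{Cac} applies to $w$ in $2D_j$ in all cases. Also $|4D_j\cap\{w>0\}|\le a|4D_j|$. On each concentric ball between $D_j$ and $2D_j$, the Sobolev--Poincar\'e inequality therefore gives $\|w\|_p\le Ca^{1/n}t\|Dw\|_p$. Using these two inequalities alternately on $N$ equally spaced radii, we get
$$
\int_{D_j}|Dw|^p\le C_Na^{Np/n}\int_{2D_j}|Du|^p+C_N\int_{2D_j}|F|^p.
$$
Choose $N\ge\beta n/(\varepsilon p)$ and sum over $j$. In view of \eqref{null},
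\begin{equation}\label{part1}
\sum_j\int_{D_j\cap\{u\notin J_j\}}|Du|^p\,dy\le Ct^\beta+o(1).
\end{equation}

\medskip

\textbf{Step 4: Crowded levels.} Define
$$
I_j=\big\{z\in J_j:e_j(z)>t^{-1}(\Lambda/a)^{p-1}\big\},\qquad S_j=\int_{I_j}e_j\,dz\le C\Lambda^p.
$$
Then $|I_j|\le t(a/\Lambda)^{p-1}S_j$. Take cut-off functions $\zeta_j$, equal to $1$ on $X_j$ and supported in $2X_j$, with $|D\zeta_j|\le C/t$. With a constant $M$ to be chosen, let
$$
h(x,z)=\frac M{t\Lambda}\sum_j\zeta_j(x)\,\big|I_j\cap(-\infty,z)\big|.
$$
For this function
\begin{equation}\label{sig}
\sigma\le CMa^{p-1}\Lambda^{-p}\sum_jS_j\one_{2X_j}\le CMa^{p-1},
\end{equation}
so Step 2 applies when $t$ is small.

On $X_j\times I_j$ we have $m_h\ge cMa/(t\Lambda)$ and $|A_h|\le C/t$. By the definition of $I_j$ and \eqref{incl},
$$
e_h\le C|A_h|^pm_h^{1-p}\le CM^{1-p}\,t^{-1}(\Lambda/a)^{p-1}\le CM^{1-p}e
$$
there. Fix $M$ so large that the last expression is at most $e/2$. Outside the sets $X_j\times I_j$ use \eqref{eh}. By \eqref{incl}, \eqref{sig}, the last bound in \eqref{three} and bounded overlap,
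$$
\iint(e-e_h)\ge\frac12\iint_{\bigcup_jX_j\times I_j}e-C\iint\sigma e\ge\big(c-CMa^{p-1}\big)\,t^n\sum_jS_j.
$$
For small $t$, inequality \eqref{key} now gives
\begin{equation}\label{part2}
\sum_j\int_{D_j\cap\{u\in I_j\}}|Du|^p\,dy\le Ct^n\sum_jS_j\le Ct^\beta+o(1).
\end{equation}

\medskip

\textbf{Step 5: The remaining levels.} For a.e. $z\in J_j\setminus I_j$, inequality \eqref{iso} gives $m_j(z)\ge c\,a^{1+p'}/(t\Lambda)$. By \eqref{three} and \eqref{incl}, there is a constant $C_1$ such that
$$
|\bar\xi|\le\frac\lambda2\quad\text{a.e. on }X_j\times(J_j\setminus I_j),\qquad\text{where }\lambda:=C_1\Lambda a^{-1-p'}.
$$
Exceptional null sets of levels play no role, by \eqref{null}. If $|\xi|\ge2|\eta|$, then $H(\xi,\eta)\ge c|\xi|^p$. So \eqref{Jen} shows that, for a.e. $x\in X_j$,
$$
t^{-n}\int_{D_j\cap\{u\in J_j\setminus I_j,\ |Du|>\lambda\}}|Du|^p\,dy\le C\int_\mr(e-e_0)(x,z)\,dz.
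$$
Integrate over $X_j$, sum over $j$, and use \eqref{key} with $h=0$. Adding \eqref{part1} and \eqref{part2}, we obtain
$$
\int_{B_1\cap\{|Du|>\lambda\}}|Du|^p\,dy\le Ct^\beta+o(1),\qquad\lambda=2C_0C_1\,t^{-\kappa-(1+p')\varepsilon}.
$$
By the choice of $\varepsilon$, $t^\beta\le C\lambda^{p-q}$. As $t$ is any small number, \eqref{T} holds for all large $\lambda$. For the other values of $\lambda$ it follows from the normalization.
\end{proof}

Near an outer flat boundary we use a second comparison, with a Weierstrass field of one-dimensional minimizers.

\begin{lemma}\label{LemB}
There is $C=C(n,p,\gamma)$ such that every flat sequence satisfies
$$
\limsup_{k\to\infty}\ \sup_{x\in B_4\cap\partial\Omega_k}\fint_{B_r(x)}|Du_k|^p\le C\log^p\frac2r,\qquad0<r\le1.
$$
\end{lemma}

\begin{proof}
After a fixed rescaling and a rigid motion we may assume that $x=0$ and $\Omega\cap B_3\subset\{x_n>-3\delta\}$. We may also assume that $r$ is small. Let $N$ be a positive integer and $\Lambda=C_2N$, where $C_2\ge1$ is chosen below.

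By \eqref{conv}, the function
$$
\rho\mapsto\langle D_\xi g(z,\rho e_n),\rho e_n\rangle-g(z,\rho e_n),\qquad\rho>0,
$$
is continuous, strictly increasing, and lies between $\gamma\rho^p$ and $\gamma^{-1}\rho^p$. So it takes the value $\Lambda^p$ at a unique point $\rho(z)$. The function $\rho(z)$ is Borel and comparable to $\Lambda$. Put
$$
S(z)=\int_0^zD_\xi g\big(z',\rho(z')e_n\big)\,dz',\qquad\Psi(z)=\int_0^z\frac{dz'}{\rho(z')},\qquad\phi(s)=(1+s)^{p-2}s^2.
$$
The function $\phi$ is convex and doubling. Use \eqref{conv} with $\eta=\rho(z)e_n$. For every Sobolev function $v$ it shows that
\begin{equation}\label{cal}
g(v,Dv)-\mathrm{div\,}S(v)+\Lambda^p\quad\text{is comparable to}\quad\Lambda^p\phi\big(|D\Psi(v)-e_n|\big).
\end{equation}
The integral of $\mathrm{div\,}S(v)$ over $B_3$ is the same for all competitors.

Let $W=\big(\Psi(u)-(x_n+3\delta)_+\big)_+$. This function vanishes outside $\Omega$, and $DW=D\Psi(u)-e_n$ on $B_3\cap\{W>0\}$. Put $\ell=1/(N\sqrt n)$ and $K_i=(-i\ell,i\ell)^n\subset B_2$ for $N\le i\le2N$. Choose $C_2$ so that $\Psi(C_0)\le\ell/4$, with $C_0$ from Lemma~\ref{LemDG}. Then $W=0$ where $x_n\le-3\delta$, and also where $x_n\ge\ell/4$ and $|u|\le C_0$. For large $k$, therefore, $W$ vanishes on at least half of each grid cube $K\subset K_{2N}$ of side $\ell$. The Poincar\'e inequality gives
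\begin{equation}\label{Poi}
\int_K\phi(W/\ell)\,dx\le C\int_K\phi(|DW|)\,dx.
\end{equation}

Let $N\le i<2N$. Take a cut-off function $\eta$, equal to $1$ on $K_i$ and to $0$ outside $K_{i+1}$, with $|D\eta|\le1/\ell$. The function $v=\Psi^{-1}(\Psi(u)-\eta W)$ satisfies $|v|\le|u|$, so it is a competitor. Its gradient is bounded in $L^{p_1}(B_3)$, and $v=u$ outside $K_{i+1}\cap\{W>0\}$. Put $Y_i=\int_{K_i}\phi(|DW|)$. From \eqref{almost}, \eqref{cal} and \eqref{Poi},
$$
Y_i\le C\int_{K_{i+1}}\phi\big(|D((1-\eta)W)|\big)\,dx+o(1)\le C(Y_{i+1}-Y_i)+o(1).
$$
Thus $Y_i\le\frac C{C+1}Y_{i+1}+o(1)$. Since $Y_{2N}\le C$, iteration and \eqref{Poi} yield
$$
\int_{K_N}\phi(W)\,dx\le Ce^{-cN}+o(1).
$$

We have $(W/r)^p\le C+Cr^{-\max\{2,p\}}\phi(W)$. Take $N$ to be the integer part of a large multiple of $\log(2/r)$. Then $\fint_{B_{2r}}W^p\le Cr^p+o(1)$. On $B_{2r}$ we have $u_+\le C\Lambda(W+2r+3\delta)$, so
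$$
\fint_{B_{2r}}u_+^p\,dx\le C(Nr)^p+o(1).
$$
The same argument applies to $-u$. The lemma follows from \eqref{Cac} with $z=0$.
\end{proof}

\section{Global gradient estimates}\label{Sec5}

Let $\kappa<1$ be the exponent of Lemma~\ref{LemDG}, and put $\varepsilon_0=1/\kappa-1$.

\begin{proposition}\label{PropT}
Estimate \eqref{T} holds for interior and flat sequences when $q$ is as in Theorem~\ref{Thm1}{\rm(i)}, and for Lipschitz sequences when $q$ is as in Theorem~\ref{Thm1}{\rm(ii)}. The constant depends only on $n,p,q,\gamma$, and on $L$ in the last case.
\end{proposition}

\begin{proof}
\textbf{Case 1: Interior and Lipschitz sequences.} Let $\bar q$ be the supremum of the exponents for which \eqref{T} holds, with a uniform constant, for all sequences of the given kind. Lemmas~\ref{LemDG} and~\ref{MainLem} give $\bar q\ge p+\beta+\varepsilon_0$.

Let $p<q<\bar q$. By covering and rescaling, \eqref{T} holds with $B_4$ in place of $B_1$. Hence, for $x\in B_3$ and $r\le1$,
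$$
\int_{B_r(x)}|Du|^p\le\lambda^p|B_r|+C\lambda^{p-q}+o(1).
$$
The choice $\lambda=r^{-n/q}$ gives \eqref{Mor} with exponent $n/q$. Lemma~\ref{MainLem} now shows that $\bar q\ge p+\beta q/n$. Letting $q\to\bar q$, we find $\bar q\ge np/(n-\beta)$.

\medskip

\textbf{Case 2: Flat sequences.} Every ball of radius at most $16$ centered on $\partial\Omega$ contains a ball of proportional radius that misses $\overline\Omega$. By this porosity, $B_2\cap\partial\Omega$ can be covered by $Cr^{c-n}$ balls of radius $r$ for each $r\le1$, where $c=c(n)>0$. Let $d=\operatorname{dist}(\cdot,\partial\Omega)$, and put
$$
U_1=B_1\cap\Omega\cap\{d>\tfrac12\},\qquad U_i=B_1\cap\Omega\cap\{2^{-i}<d\le2^{1-i}\}\quad(i\ge2).
$$
Then $U_i$ is covered by at most $C2^{i(n-c)}$ balls $B_{2^{-i-3}}(x)$ with $x\in U_i$. For each of them $B_{2^{-i}}(x)\subset\Omega$. By Lemma~\ref{LemB}, or by the normalization if $i=1$, we have $\fint_{B_{2^{-i}}(x)}|Du|^p\le Ci^p$ for large $k$. Rescaling the interior estimate gives
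$$
\limsup_{k\to\infty}\int_{U_i\cap\{|Du|>\lambda\}}|Du|^p\le C2^{-ci}i^q\lambda^{p-q}.
$$
Lemma~\ref{LemB} also gives $\limsup_k\int_{B_1\cap\{d\le2^{-I}\}}|Du|^p\le C2^{-cI}I^p$. Sum over $i\le I$ and let $I\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor1}]
After scaling, the constant sequence $u_k=u$ is an interior sequence. Apply \eqref{T} with an exponent slightly larger than $q$, and integrate in $\lambda$.
\end{proof}

From now on $q$ is as in Theorem~\ref{Thm1}. We fix $q_1>q$ in the same range, and take $p_1=\min\{p_0,(p+q)/2\}$.

\begin{lemma}\label{LemT}
There is a constant $C_3$ such that for every $N\ge1$ there exists $\delta>0$ with the following property. Suppose that $f$ is $(\delta,16)$-vanishing, that $\Omega$ is $(\delta,16)$-outer flat in case {\rm(i)} or $(L,16)$-Lipschitz in case {\rm(ii)}, and that a minimizer $u$ satisfies
$$
\fint_{B_8}\big(|Du|^p+\delta^{-1}|F|^{p_1}\big)\,dx\le1.
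$$
Then $\int_{B_1\cap\{|Du|>N\}}|Du|^p\,dx\le C_3N^{p-q_1}$.
\end{lemma}

\begin{proof}
Let $C_3$ be twice the constant of Proposition~\ref{PropT} for the exponent $q_1$. Counterexamples with $\delta=\delta_k\to0$ would form a normalized sequence that violates \eqref{T} at $\lambda=N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
Taking $v=0$ in \eqref{Q} gives $\|Du\|_p\le C\|F\|_p$, so we may assume that $F\ne0$. Let $N\ge1$ be chosen below, and let $\delta$ be given by Lemma~\ref{LemT}. Put
$$
G_\lambda=\Big(\frac{|Du|}\lambda\Big)^p+\frac1\delta\Big(\frac{|F|}\lambda\Big)^{p_1},\qquad T(\lambda)=\int_{\{|Du|>\lambda\}}|Du|^p\,dx.
$$
There is $\lambda_0\le C\|F\|_q$ such that $\int_\Omega G_\lambda\le|B_{R/80}|$ for all $\lambda\ge\lambda_0$.

Fix $\lambda\ge\lambda_0$. For a.e. $x$ with $|Du(x)|>\lambda$ there is a largest radius $r_x$ with $\fint_{B_{r_x}(x)}G_\lambda=1$. It satisfies $r_x\le R/80$, and the averages over larger concentric balls are less than $1$. By the Vitali lemma, there are disjoint balls $B^i=B_{r_i}(x_i)$ of this type such that the balls $B_{5r_i}(x_i)$ cover $\{|Du|>\lambda\}$ up to a null set. Apply Lemma~\ref{LemT} after scaling with the parameters $x_i$, $5r_i$ and $\lambda$. This gives
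$$
T(N\lambda)\le CN^{p-q_1}\lambda^p\sum_i|B^i|.
$$
Since $\fint_{B^i}G_\lambda=1$, we have
$$
\frac{|B^i|}2\le\frac1{\lambda^p}\int_{B^i\cap\{|Du|>\lambda/4\}}|Du|^p+\frac1{\delta\lambda^{p_1}}\int_{B^i\cap\{|F|>\delta\lambda/4\}}|F|^{p_1}.
$$
Consequently, with $C_4$ independent of $N$ and $\delta$,
$$
T(N\lambda)\le C_4N^{p-q_1}\Big(T(\lambda/4)+\delta^{-1}\lambda^{p-p_1}\int_{\{|F|>\delta\lambda/4\}}|F|^{p_1}dx\Big).
$$

The quantity $Y(K)=\int_0^K\lambda^{q-p-1}T(\lambda)\,d\lambda$ is finite and non-decreasing in $K$. Multiply the last inequality by $N^{q-p}\lambda^{q-p-1}$ and integrate over $(\lambda_0,K)$. As $p_1<q$, we obtain
$$
Y(NK)\le Y(N\lambda_0)+4^{q-p}C_4N^{q-q_1}Y(NK)+C\int_\Omega|F|^q\,dx.
$$
Choose $N$ so that $4^{q-p}C_4N^{q-q_1}\le\frac12$. This fixes $\delta$. Note that $Y(N\lambda_0)\le C\lambda_0^{q-p}\|Du\|_p^p\le C\|F\|_q^q$. Absorb the middle term and let $K\to\infty$. Since $\int_\Omega|Du|^q=(q-p)Y(\infty)$, estimate \eqref{CZ} follows.
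\end{proof}

\section{A refinement, and optimality on Lipschitz domains}\label{Sec6}

In \cite[Section 6]{BPS} the boundedness assumption is removed for $p\ge n$, when the nonlinearity is continuous in $u$. For minimizers, Theorem~\ref{Thm1} lowers this threshold to $p\ge n-2$. This covers every $p>1$ in dimension three.

\begin{theorem}\label{Thm2}
Let $p\ge n-2$. Suppose \eqref{conv}, \eqref{low} and
$$
|f(x,z_1,\xi)-f(x,z_2,\xi)|\le\varpi(|z_1-z_2|)\,|\xi|^p
$$
with a modulus of continuity $\varpi$. For every $q\in(p,\infty)$ there is $\delta=\delta(n,p,q,\gamma)>0$ with the following property. If $f$ is $(\delta,R)$-vanishing, $\Omega$ is $(\delta,R)$-outer flat and $F\in L^q$, then every minimizer of \eqref{P} satisfies \eqref{CZ}. The constant depends on $n,p,q,\gamma,R,|\Omega|,\varpi$ and on an upper bound for $\|F\|_q$.
\end{theorem}

\begin{proof}
We may assume that $q\ge p+2+\varepsilon_0$. Since $p+2\ge n$, Theorem~\ref{Thm1} applies with an exponent larger than $n$. So $u$ is H\"older continuous on $\mr^n$, with norm at most $C\|F\|_q$. For a ball $B$, let $\mathcal O(B)$ be the supremum of $|f(x,z_1,\xi)-f(x,z_2,\xi)|/|\xi|^p$ over $x\in B$, $\xi\ne0$ and $z_1,z_2\in[\inf_Bu,\sup_Bu]$. This quantity is invariant under the scaling of Section~\ref{Sec3}. It tends to zero with the radius of $B$, at a rate controlled by the data.

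Consider an interior sequence with $\mathcal O(B_8)\to0$. Let $z_0=u(0)$, and let $v$ minimize $\int_{B_3}g(z_0,Dv)$ in $u+W^{1,p}_0(B_3)$. By truncation, $v$ takes values in $[\inf_{B_8}u,\sup_{B_8}u]$. By global higher integrability \cite[Chapter 6]{G}, $Dv$ is bounded in $L^{p_2}(B_3)$ for some $p_2>p$. Also $|Dv|\le C(n,p,\gamma)$ in $B_1$, by \cite{FF}. From \eqref{conv} and \eqref{almost},
$$
\gamma\int_{B_3}H(Du,Dv)\le\int_{B_3}\big(g(z_0,Du)-g(z_0,Dv)\big)\le E(u)-E(v)+o(1)\le o(1).
$$
Hence $Du-Dv\to0$ in $L^p(B_3)$, and \eqref{T} holds for every exponent. Case 2 of the proof of Proposition~\ref{PropT} extends this to flat sequences with $\mathcal O(B_8)\to0$.

Thus Lemma~\ref{LemT} holds for every $q_1>q$ under the extra hypothesis $\mathcal O(B_8)\le\delta$. This hypothesis is satisfied on all the balls used in the proof of Theorem~\ref{Thm1}, once $R$ is made small enough. That proof then gives \eqref{CZ}.
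\end{proof}

Finally, we check that the threshold $\max\{p+1,np/(n-1)\}$ in Theorem~\ref{Thm1}(ii) cannot be replaced by a larger number independent of $L$, when $p=2$ or $p>n-1$. We take $f=|\xi|^p/p$ and $b=-\langle|F|^{p-2}F,\xi\rangle$.

For $p=2$ this is the theorem of Jerison and Kenig \cite[Theorem A]{JK}. For every $q>3$ if $n\ge3$, and every $q>4$ if $n=2$, they give a Lipschitz domain and a smooth right-hand side for which the solution of the Dirichlet problem is not in $W^{1,q}$.

For $p>n-1$, let $U$ be the positive homogeneous $p$-harmonic function in a circular cone $\mathcal K$ that vanishes on $\partial\mathcal K$. Akman, Lewis and Vogel \cite{ALV} proved that its degree $\alpha$ tends to $1-(n-1)/p$ as the complement of $\mathcal K$ shrinks to a ray. Let $\Omega=\mathcal K\cap B_1$ and $u=\eta U$, where $\eta\in C_0^\infty(B_1)$ equals $1$ near the vertex. Define $F$ by
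$$
|F|^{p-2}F=|Du|^{p-2}Du-|DU|^{p-2}DU.
$$
Then $F$ is bounded, and $u$ minimizes \eqref{P} by convexity. But $Du\notin L^q$ for $q\ge n/(1-\alpha)$, and this number tends to $np/(n-1)$.

\end{document}
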